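\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Large automorphism groups]{Large automorphism groups of virtually special groups and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Special groups, Coxeter groups, automorphism groups, largeness}
\subjclass[2020]{20F28, 20F55, 20F65}

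\begin{abstract}
We show that a finitely generated, virtually special, acylindrically hyperbolic group has a large automorphism group,
unless it is virtually a surface group or, modulo its finite radical, has a free factor which is free of rank three.
No cocompactness is assumed.
It follows that the automorphism group of a Coxeter group $W$ is large whenever $W$ is not virtually abelian,
which settles a conjecture of Varghese.
The main step is a construction of large quotients with almost characteristic kernels.
\end{abstract}

\maketitle

A group is \textbf{large} if some subgroup of finite index maps onto the free group $F_2$.
A large group virtually maps onto $\Z$, and so it does not have Kazhdan's property (T).
We call a finitely generated group \textbf{virtually special} if it has a finite index subgroup which embeds in a right angled Artin group.
Finitely generated Coxeter groups \cite{hw2} and cubulated hyperbolic groups \cite{agol} belong to this class,
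and so do all their finitely generated subgroups.

A virtually special group $G$ is large or virtually abelian \cite{am}; for Coxeter groups this goes back to \cite{mv}.
The subject of this paper is the same question for $\Aut(G)$.
Two examples show that largeness of $G$ is not enough.
The group $\Aut(F_n)$ has property (T) for $n\geqslant 5$ \cite{kno,kkn}.
If $G$ is the fundamental group of a closed orientable surface of genus at least three, then $\Aut(G)$ is an extended mapping class group,
and it is a well known problem of Ivanov whether it virtually maps onto $\Z$ \cite{iv}.
We prove that free factors and surfaces are the only sources of difficulty.

The general statement is Theorem \ref{t:main2}. For acylindrically hyperbolic groups it reads as follows.

\begin{theorem}\label{t:main}
Let $G$ be a virtually special, acylindrically hyperbolic group without non-trivial finite normal subgroups.
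Suppose that $G$ is not virtually a closed surface group and that $F_3$ is not a free factor of $G$.
Then $\Aut(G)$ is large, and so is every group which contains $G$ as a normal subgroup.
\end{theorem}

The group $G$ need not be finitely presented.
Our motivation was the conjecture of Varghese \cite{var} that the automorphism group of every infinite finitely generated Coxeter group
virtually maps onto an infinite Coxeter group. We obtain it in a stronger form.

\begin{theorem}\label{t:cox}
Let $W$ be a finitely generated Coxeter group. Then $\Aut(W)$ is large if and only if $W$ is not virtually abelian.
If $W$ is infinite, then a finite index subgroup of $\Aut(W)$ maps onto an infinite Coxeter group.
\end{theorem}

Varghese proved virtual indicability of $\Aut(W)$, and in some cases largeness, under additional conditions on the Coxeter graph \cite{var}.
Results in the same direction are known for right angled Coxeter groups and other graph products \cite{ss,gv},
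and for right angled Artin groups \cite{amp,gs,sale}.
These results start from a defining graph, and mostly from a list of generators of the automorphism group.
For general Coxeter groups, finite generation of $\Aut(W)$ was proved only recently by Fioravanti \cite{fio2}.
Our argument needs no generators.

The strategy comes from Marcinkowski's work on $\Aut$-invariant word norms \cite{mar}.
He finds normal subgroups of a graph product which are preserved by a finite index group of automorphisms,
and solves his problem in the quotients.
His subgroups are kernels of standard retractions, and a general subgroup $G$ of a right angled Artin group $A$ has no such maps.
As a substitute we construct a quotient of $A$ in which the stars of all vertices generate finite groups, while the image of $G$ remains large.
If the automorphisms of $G$ are bounded in the star metric of $A$, then the kernel on $G$ is almost characteristic and $\Aut(G)$ is large.
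If they are unbounded, then $G$ splits by the method of Paulin and Rips--Sela \cite{pau,rs}, and we let $\Aut(G)$ act on a canonical tree.
Such trees were used to study automorphisms of hyperbolic groups in \cite{gen} and of compact special groups in \cite{fio1}.

\section{Aut-large groups and invariant trees}

To pass between a group, its subgroups and its quotients, we work with a property stronger than largeness of $\Aut(G)$.

We say that $G$ is \textbf{Aut-large} if there exist a finite index subgroup $\cA\leqslant\Aut(G)$ and a homomorphism $f$ from $\cA$ to a free group
such that $f(\cA\cap\Inn(G))$ is non-abelian.
A subgroup of $G$ is \textbf{almost characteristic} if its $\Aut(G)$-orbit is finite.
In a finitely generated group every subgroup of finite index is almost characteristic.

\begin{example}\label{e:finite.out}
If $G$ is large, has trivial centre and $\Out(G)$ is finite, then $G$ is Aut-large, because $G\cong\Inn(G)$ has finite index in $\Aut(G)$.
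\end{example}

\begin{lemma}\label{l:normal}
If $G$ is Aut-large, then $\Aut(G)$ is large, and so is every group $E$ which contains $G$ as a normal subgroup.
\end{lemma}

\begin{proof}
The image of $f$ is a non-abelian free group, so it maps onto $F_2$.
The image of the conjugation map $E\to\Aut(G)$ contains $\Inn(G)$.
Hence the preimage of $\cA$ in $E$ also maps onto a non-abelian free group.
\end{proof}

\begin{lemma}\label{l:transfer}
Let $G$ be finitely generated, let $N\leqslant G$ have finite index, and let $M$ be an almost characteristic normal subgroup of $N$.
If $N/M$ is Aut-large, then $G$ is Aut-large.
\end{lemma}

\begin{proof}
The automorphisms of $G$ preserving both $N$ and $M$ form a subgroup of finite index.
It maps to $\Aut(N/M)$, and the conjugations by elements of $N$ map onto $\Inn(N/M)$.
We pull back $\cA$ and $f$ along this map.
\end{proof}

By a \textbf{$G$-tree} we mean a simplicial tree, not a point, on which $G$ acts without inversions and without proper invariant subtrees.
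A subgroup is \textbf{elliptic} if it fixes a vertex.
A $G$-tree $T$ is \textbf{Aut-invariant} if for every $\phi\in\Aut(G)$ there is an automorphism $t_\phi$ of $T$ with
$t_\phi(gx)=\phi(g)t_\phi(x)$ for all $g\in G$ and $x\in T$.
A subgroup is \textbf{separable} if it is closed in the profinite topology.

\begin{lemma}\label{l:tree}
Let $G$ be finitely generated and let $T$ be a $G$-tree with separable edge stabilisers.
\begin{enumerate}
\item The vertex stabilisers of $T$ are separable.
\item If $T$ is Aut-invariant and is not a line, then $G$ is Aut-large.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e\neq e'$ are oriented edges, then $\{g~|~ge=e'\}$ is a closed set which misses the identity.
Thus, given finitely many oriented edges, there is a characteristic finite index subgroup $N\leqslant G$ such that they lie in distinct $N$-orbits.

(1) Suppose that $gv\neq v$. Choose $N$ for the edges of $[v,gv]$, taken with both orientations.
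Let $M$ be generated by all the vertex stabilisers of $N$; it is normal in $G$.
Then $M\backslash T$ is a tree on which $N/M$ acts freely.
So $G/M$ is virtually free, and the image of $G_v$ in it is finite.
The segment $[v,gv]$ projects to a path without backtracking, hence the image of $g$ is not in the image of $G_v$.
As $G/M$ is residually finite, a finite quotient separates $g$ from $G_v$.

(2) An automorphism of $T$ commuting with $G$ is trivial, since otherwise its axis or its fixed set would be a proper $G$-invariant subtree.
Hence $t_\phi$ is unique. We obtain an action of $\Aut(G)$ on $T$ in which the conjugation by $g$ acts as $g$.

There are finitely many $G$-orbits of vertices and edges. All valences are at least $2$, and some valence is at least $3$.
In each orbit choose a vertex and three edges starting at it, or two if its valence is $2$. Choose $N$ for these edges.
In the finite graph $\Theta=N\backslash T$ all valences are again at least $2$ and some valence is at least $3$.
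Thus $\pi_1(\Theta)$ is non-abelian.

Since $N$ is characteristic, $\Aut(G)$ acts on $\Theta$. Let $\cA$ be the kernel of this action.
It contains the conjugations by elements of $N$, and $\cA\backslash T=\Theta$.
Bass--Serre theory gives a homomorphism $\cA\to\pi_1(\Theta)$ which on these conjugations is the usual surjection $N\to\pi_1(\Theta)$.
\end{proof}

\section{Subgroups of right angled Artin groups}\label{s:raag}

Here we fix notation and state the known facts that we use.

Let $\Gamma$ be a finite simplicial graph. The right angled Artin group $A_\Gamma$ is generated by the vertices of $\Gamma$,
subject to the relations that adjacent vertices commute.
A \textbf{standard subgroup} is a subgroup generated by a set of vertices.
The \textbf{star subgroup} $\St(v)$ is generated by $v$ and its neighbours.
A graph is a \textbf{join} if its vertices can be divided into two non-empty sets so that every vertex of the first is adjacent to every vertex of the second.

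The group $A_\Gamma$ is torsion-free and residually finite, and its cyclic subgroups are separable \cite{green}.
Two of its elements either commute or freely generate a free group \cite{bau}.
It follows that soluble subgroups are abelian, and that the commensurator of a non-trivial subgroup $\langle c\rangle$ is the centraliser of $c$.

Let $X_\Gamma$ be the Cayley graph of $A_\Gamma$ with respect to the union of the star subgroups.
The corresponding word length is the \textbf{star length}.
An element is \textbf{loxodromic} if it acts loxodromically on $X_\Gamma$.
A subset of $A_\Gamma$ is \textbf{convex} if it contains the vertices of all geodesics between its points in the standard Cayley graph.

\begin{theorem}\label{t:known}
Let $\Gamma$ have at least two vertices and not be a join.
\begin{enumerate}
\item \textup{\cite[Section 6]{mo}} If $G\leqslant A_\Gamma$ is not conjugate into a proper standard subgroup,
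then some element of $G$ is not conjugate into a proper standard subgroup.
\item \textup{\cite{kk}} If $\Gamma$ is connected, then $X_\Gamma$ is hyperbolic and $A_\Gamma$ acts on it acylindrically.
A cyclically reduced element is loxodromic if its support is not contained in a join subgraph, and it has bounded orbits otherwise.
\item \textup{\cite[Theorem 1.1]{kmt}, \cite[Theorem H]{hag}} Let $\Gamma$ be connected and let $H\leqslant A_\Gamma$ be a finitely generated subgroup
whose non-trivial elements are loxodromic. Then $H$ is quasiconvex in the standard Cayley graph,
and its convex hull consists of finitely many $H$-orbits.
\end{enumerate}
\end{theorem}

We also use the basic properties of acylindrical actions on hyperbolic spaces \cite{osin}.
The centraliser of a loxodromic element is virtually cyclic.
A group which has a loxodromic element and is not virtually cyclic has two independent ones; such an action is called non-elementary,
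and groups admitting one are the \textbf{acylindrically hyperbolic} groups.
An infinite normal subgroup then acts non-elementarily as well. Consequently:
\begin{equation}\label{e:prime}
\parbox{0.82\textwidth}{in a torsion-free acylindrically hyperbolic group, $[M,M']\neq 1$ for all non-trivial normal subgroups $M$ and $M'$.}
\end{equation}

Call a subgroup $G\leqslant A_\Gamma$ \textbf{ample} if $\Gamma$ is connected, has at least two vertices and is not a join,
and $G$ contains a free group of rank two whose non-trivial elements are loxodromic.
Ample subgroups are acylindrically hyperbolic.

\begin{lemma}\label{l:ample}
Suppose that $\Lambda$ is not a join, and that $G\leqslant A_\Lambda$ is neither cyclic nor conjugate into a proper standard subgroup.
Then $G$ is an ample subgroup of some $A_\Gamma$.
\end{lemma}

\begin{proof}
The graph $\Lambda$ has at least two vertices.
Let $\Gamma$ be a connected graph obtained by linking the components of $\Lambda$ with new paths of length three.
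Since $\Lambda$ is not a join and each new vertex has only one neighbour in $\Lambda$, no join subgraph of $\Gamma$ contains $\Lambda$.
In particular $\Gamma$ is not a join.
By Theorem \ref{t:known}(1), some $g\in G$ has a cyclically reduced conjugate whose support is $\Lambda$.
By part (2), $g$ is loxodromic in $A_\Gamma$.
The group $G$ is torsion-free and not cyclic, so it is not virtually cyclic and it contains two independent loxodromic elements.
High powers of them generate the required free group.
\end{proof}

\section{Almost characteristic subgroups}\label{s:char}

We construct almost characteristic subgroups of two kinds. The first kind reduces our problem to ample subgroups.

\begin{lemma}\label{l:factors}
Let $G$ be a non-trivial subgroup of a right angled Artin group.
There exist normal subgroups $K_1,\ldots,K_m$ of $G$ with trivial intersection such that for every $i$ one of the following holds:
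\begin{enumerate}
\item $G/K_i$ is infinite cyclic;
\item $G/K_i$ is isomorphic to an ample subgroup, and $K_i$ is almost characteristic.
\end{enumerate}
If $G$ is acylindrically hyperbolic, then $G$ itself is isomorphic to an ample subgroup.
\end{lemma}

\begin{proof}
Embed $G$ in $A_\Lambda$, where $\Lambda$ has as few vertices as possible.
Write $A_\Lambda=A_{\Lambda_1}\times\dots\times A_{\Lambda_m}$, where no $\Lambda_i$ is a join,
and let $K_i$ be the kernel of the $i$-th projection on $G$.
By minimality, $G/K_i$ is not conjugate into a proper standard subgroup of $A_{\Lambda_i}$.
So it is infinite cyclic, or it is ample by Lemma \ref{l:ample}. Let $I$ be the set of indices of the second type.
Minimality also gives $K_j\not\subseteq K_i$ for $j\neq i$, as otherwise the $i$-th factor could be omitted.

Let $P$ be a normal subgroup such that $G/P$ is torsion-free and acylindrically hyperbolic.
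The iterated commutator $[\ldots[K_1,K_2],\ldots,K_m]$ lies in every $K_j$, so it is trivial.
By \eqref{e:prime}, some $K_j$ has trivial image in $G/P$. Thus $K_j\subseteq P$, and $j\in I$ because $G/P$ is not cyclic.

Let $i\in I$ and $\phi\in\Aut(G)$. Applying the last paragraph twice, we find $j,l\in I$ with $K_j\subseteq\phi(K_i)$ and $K_l\subseteq\phi^{-1}(K_j)\subseteq K_i$.
Hence $l=i$ and $\phi(K_i)=K_j$. This shows that $K_i$ is almost characteristic.
For the last assertion take $P=1$.
\end{proof}

The second kind comes from the next lemma.
The action in its proof is the canonical completion of Haglund and Wise \cite{hw1}; compare also Shepherd's imitator homomorphisms \cite{shep}.
What matters for us is that the star subgroups act through finite groups.

\begin{lemma}\label{l:quotient}
Let $\Gamma$ and $H$ be as in Theorem \ref{t:known}(3).
There exist an epimorphism $\pi\colon A_\Gamma\to Q$, a finite index subgroup $Q_0\leqslant Q$ containing $\pi(H)$,
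and a homomorphism $r\colon Q_0\to H$ such that
\begin{enumerate}
\item $\pi(\St(v))$ is finite for every vertex $v$;
\item $r(\pi(h))=h$ for every $h\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subseteq A_\Gamma$ be the convex hull of $H$. The group $H$ acts on $Y$ by left multiplication with finitely many orbits, say $k$.
If $y$ and $hy$ lie in one left coset of $\St(v)$, then $h\in y\St(v)y^{-1}$ is not loxodromic, so $h=1$.
Therefore
\begin{equation}\label{e:k}
\#\bigl(Y\cap y\St(v)\bigr)\leqslant k\qquad\text{for all $y\in Y$ and all vertices $v$.}
\end{equation}

By convexity and \eqref{e:k}, for $y\in Y$ the set $Y\cap y\langle v\rangle$ is a finite interval $\{y_0,y_0v,\ldots,y_0v^l\}$. Define
$$
y\bullet v=
\begin{cases}
yv & \text{if } yv\in Y,\\
y_0 & \text{otherwise.}
\end{cases}
$$
Thus $v$ permutes $Y$ by rotating each of these intervals.
If $u$ and $v$ are adjacent, then $Y\cap y\langle u,v\rangle$ is a finite convex subset of the grid $\Z^2$, that is, a product of two intervals.
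The vertex $u$ rotates one coordinate and $v$ rotates the other, so their permutations commute.
Hence $\bullet$ extends to a right action of $A_\Gamma$ on $Y$. It commutes with the left action of $H$.
Let $Q$ be the quotient of $A_\Gamma$ by the kernel of this action.

The orbit $y\bullet\St(v)$ is contained in $Y\cap y\St(v)$, so it has at most $k$ points.
The finitely generated group $\St(v)$ has only finitely many subgroups of index at most $k$, and their intersection acts trivially. This proves (1).

The group $Q$ acts on the finite set $H\backslash Y$. Let $Q_0$ be the stabiliser of the orbit of $1$, and put $r(q)=1\bullet q\in H$ for $q\in Q_0$.
Since the two actions commute,
$$
r(qq')=(r(q)\cdot 1)\bullet q'=r(q)\,(1\bullet q')=r(q)r(q').
$$
A geodesic from $1$ to $h\in H$ stays in $Y$, and along it $\bullet$ agrees with right multiplication.
Thus $1\bullet h=h$, which gives $\pi(h)\in Q_0$ and (2).
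\end{proof}

Let $G\leqslant A_\Gamma$ be an ample subgroup with a finite generating set $S$, and let $d$ be the metric of $X_\Gamma$.
The \textbf{displacement} of $\phi\in\Aut(G)$ is
$$
\|\phi\|=\min_{x\in A_\Gamma}\ \max_{s\in S}\ d(x,\phi(s)x).
$$

\begin{proposition}\label{p:bounded}
If the displacement is bounded on $\Aut(G)$, then $G$ is Aut-large.
\end{proposition}

\begin{proof}
Let $H\leqslant G$ be the free group from the definition of an ample subgroup, and take $\pi$, $Q$, $Q_0$ and $r$ from Lemma \ref{l:quotient}.
Let $D$ bound the displacement.
By Lemma \ref{l:quotient}(1), the elements of star length at most $D$ have finite image $\Omega\subseteq Q$.
For every $\phi$ there is $x\in A_\Gamma$ with $\pi(x^{-1}\phi(s)x)\in\Omega$ for all $s\in S$.
So the homomorphisms $\pi\circ\phi\colon G\to Q$ fall into finitely many $Q$-conjugacy classes.
In particular, $G\cap\ker\pi$ is almost characteristic.

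The group $\Aut(G)$ acts by precomposition on conjugacy classes of homomorphisms $G\to Q$,
and we have shown that the stabiliser $\cA_1$ of the class of $\pi|_G$ has finite index.
For $\phi\in\cA_1$ choose $q_\phi\in Q$ such that
$$
\pi(\phi(g))=q_\phi\,\pi(g)\,q_\phi^{-1}\qquad\text{for all } g\in G.
$$
Let $P$ and $C$ be the normaliser and the centraliser of $\pi(G)$ in $Q$.
Then $\phi\mapsto q_\phi C$ is a well defined homomorphism $\cA_1\to P/C$.

Put $P_0=P\cap Q_0$. The group $r(C\cap P_0)$ commutes with $r(\pi(H))=H$, so it is trivial.
Hence $r$ induces a homomorphism $P_0C/C\to H$.
Let $\cA\leqslant\cA_1$ be the preimage of $P_0C/C$; it has finite index.
The conjugation by $h\in H$ belongs to $\cA$, and the composition $\cA\to P_0C/C\to H$ sends it to $h$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

By Lemma \ref{l:normal}, Theorem \ref{t:main} follows from the first part of the next result.
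Recall that a subdirect product is a subgroup of a direct product which projects onto every factor.

\begin{theorem}\label{t:main2}
Let $G$ be a virtually special group.
\begin{enumerate}
\item Suppose that $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup.
Then $G$ is Aut-large, or $G$ is virtually a closed surface group, or $F_3$ is a free factor of $G$.
\item In general, $G$ is Aut-large, or a finite index subgroup of $G$ is a subdirect product of finitely many groups,
each of which is infinite cyclic, is a closed surface group, or has $F_3$ as a free factor.
\end{enumerate}
\end{theorem}

Four lemmas cover the cases left open by Proposition \ref{p:bounded}.
Lemma \ref{l:cylinders} turns a canonical family of splittings into an invariant tree, and Lemma \ref{l:unbounded} applies it when the displacement is unbounded.
Lemmas \ref{l:small} and \ref{l:free} deal with free products.
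Coxeter groups are treated at the end of the section.

\begin{lemma}\label{l:cylinders}
Let $G$ satisfy the assumptions of Theorem \ref{t:main2}(1), and let $T$ be a $G$-tree whose family of elliptic subgroups is preserved by $\Aut(G)$.
Suppose that either
\begin{enumerate}
\item[a)] all edge stabilisers are finite of the same order $n>1$, or
\item[b)] all edge stabilisers are infinite cyclic and $G$ embeds in a right angled Artin group.
\end{enumerate}
Then $G$ is Aut-large.
\end{lemma}

\begin{proof}
We use the tree of cylinders of Guirardel and Levitt \cite{gl1}.
Call two edges equivalent if their stabilisers are equal in case a), or commensurable in case b).
The equivalence classes are subtrees, called cylinders.
The bipartite tree $T_c$ has a vertex for each cylinder and a vertex for each vertex of $T$ lying in at least two cylinders; its edges record inclusion.
The action on $T_c$ is minimal, and up to equivariant isomorphism $T_c$ depends only on the elliptic subgroups of $T$ \cite[Theorem 1 and Section 4]{gl1}.

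The stabiliser of the cylinder of an edge $e$ is the normaliser of $G_e$ in case a), and the centraliser of $G_e$ in case b).
It is a proper subgroup, as $G$ has trivial centre and no non-trivial finite normal subgroup.
So there are at least two cylinders, and $T_c$ is an Aut-invariant $G$-tree.
If $T_c$ were a line, the kernel of the action on $T_c$ would fix two vertices of $T$, hence it would be finite or cyclic.
Then $G$ would be virtually polycyclic, which is not the case.

The group $G$ is residually finite, so its finite subgroups and all its centralisers are separable.
The normaliser of a finite subgroup is a finite union of cosets of the centraliser. Thus the stabilisers of cylinders are separable.
The edge stabilisers of $T$ are separable in both cases, and by Lemma \ref{l:tree}(1) so are its vertex stabilisers.
An edge stabiliser of $T_c$ is the intersection of a vertex stabiliser of $T$ with the stabiliser of a cylinder, so it is separable.
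Now apply Lemma \ref{l:tree}(2) to $T_c$.
\end{proof}

For the next lemma we quote three results.
An arc in an $\R$-tree is \textbf{unstable} if some non-degenerate subarc has a larger pointwise stabiliser.
A splitting is \textbf{relative to} a family $\cH$ if all members of $\cH$ are elliptic.

\begin{enumerate}
\item[(R1)] \cite[Section 4]{gh}.
Let a finitely generated torsion-free group $G$ act acylindrically on a hyperbolic graph,
and let $\phi_n$ be automorphisms whose displacements tend to infinity.
The actions twisted by $\phi_n$ and rescaled by $\|\phi_n\|^{-1}$ give in the limit a minimal action of $G$ on an $\R$-tree, without a global fixed point.
Arc stabilisers are abelian, and the stabilisers of tripods and of unstable arcs are trivial.

\item[(R2)] \cite[Theorem 5.1]{gui}.
Let a finitely generated one-ended group act minimally and non-trivially on an $\R$-tree, with trivial stabilisers of tripods and of unstable arcs.
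Then the action is a graph of actions in which every vertex action is simplicial, or axial (an action on a line with dense orbits),
or of Seifert type (modulo its kernel, dual to an arational measured foliation on a compact $2$-orbifold).

\item[(R3)] \cite[Section 8 and Corollary 9.1]{gl2}, for the commensurability relation.
Let $G$ be finitely generated, torsion-free and one-ended.
Let $\cH$ be a family of subgroups such that the commensurator of each infinite cyclic subgroup is cyclic or belongs to $\cH$.
Then $G$ has a JSJ tree over cyclic subgroups relative to $\cH$, possibly a point.
Each flexible vertex group is quadratically hanging or is contained in one of these commensurators.
\end{enumerate}

We need only three features of JSJ trees.
Any two of them have the same elliptic subgroups.
If the JSJ tree is a point and $G$ splits over a cyclic group relative to $\cH$, then $G$ is flexible.
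A torsion-free quadratically hanging group in (R3) is the fundamental group of a compact surface.

\begin{lemma}\label{l:unbounded}
Let $G\leqslant A_\Gamma$ be a finitely generated ample subgroup which is one-ended and is not a closed surface group.
If the displacement is unbounded on $\Aut(G)$, then $G$ is Aut-large.
\end{lemma}

\begin{proof}
Choose $\phi_n$ with $\|\phi_n\|\to\infty$ and let $T_\infty$ be the $\R$-tree from (R1).
Let $\cH$ be the family of all non-cyclic centralisers $C_G(c)$ with $c\neq1$. It is preserved by $\Aut(G)$.

We claim that if $C_G(c)\in\cH$, then $c$ fixes exactly one point of $T_\infty$.
The centraliser of $\phi_n(c)$ is torsion-free and not cyclic, so $\phi_n(c)$ has bounded orbits in $X_\Gamma$.
Hence $c$ has translation length zero in $T_\infty$ and fixes a point.
Suppose that it fixes an arc. This arc is a limit of geodesics $I_n\subseteq X_\Gamma$ whose lengths $|I_n|$ tend to infinity,
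and for each fixed $j$ the element $\phi_n(c^j)$ moves the endpoints of $I_n$ by $o(|I_n|)$.
By hyperbolicity there is a constant $\epsilon$, depending only on $X_\Gamma$, with the following property:
an isometry with bounded orbits which moves the endpoints of a geodesic by at most $L$
moves by at most $\epsilon$ every point of the geodesic farther than $L+\epsilon$ from the endpoints.
So for any $J$ and suitably large $n$, the $J$ distinct elements $\phi_n(c),\ldots,\phi_n(c^J)$ move all points of the middle third of $I_n$ by at most $\epsilon$.
This contradicts acylindricity and proves the claim.

By the claim, each member of $\cH$ fixes a point of $T_\infty$, and a non-cyclic abelian subgroup fixes a point but no arc.
In particular, arc stabilisers are cyclic.

Next we show that $G$ splits over a cyclic group relative to $\cH$. Consider a non-degenerate vertex action in (R2).
If it were axial, its group would be soluble, hence abelian, and it would not be cyclic. Such a group fixes a point, a contradiction.
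If it is simplicial, we collapse everything in $T_\infty$ outside the orbit of one of its edges.
This gives a splitting over an arc stabiliser in which all point stabilisers of $T_\infty$ are elliptic.
Suppose that it is of Seifert type. Its kernel fixes a tripod, so it is trivial, and the orbifold is a surface because $G$ is torsion-free.
The non-trivial point stabilisers of this vertex action are peripheral.
Thus we can refine the graph of actions along an essential two-sided simple closed curve in the surface.
The resulting splitting over $\Z$ is again relative to all point stabilisers of $T_\infty$, and hence to $\cH$.

Commensurators of cyclic subgroups of $G$ are centralisers, so (R3) applies. Let $T$ be the JSJ tree.
If $T$ were a point, $G$ would be flexible. Since $G$ has trivial centre, it would be the fundamental group of a compact surface,
and this surface would be closed as $G$ is one-ended. We excluded this.
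Hence we may take $T$ to be a $G$-tree, and its edge stabilisers are infinite cyclic by one-endedness.
Twisting the action by an automorphism gives another JSJ tree relative to $\cH$.
So $\Aut(G)$ preserves the family of elliptic subgroups, and Lemma \ref{l:cylinders} applies.
\end{proof}

Below $C_2$ denotes the group of order two.
We use the classical Fouxe-Rabinovitch generators of the automorphism group of a free product; see \cite{gil}.

\begin{lemma}\label{l:small}
The groups $U=C_2\ast C_2\ast C_2$ and $F_2$ are Aut-large.
\end{lemma}

\begin{proof}
Let $a,b,c$ generate the factors of $U$. The group $\Aut(U)$ is generated by the permutations of $a,b,c$ and by the map $(a,b,c)\mapsto(a,aba,c)$.
Each of these sends $abc$ to a conjugate of $(abc)^{\pm1}$.

Regard $U$ as the fundamental group of a disc with three cone points of order two and with boundary $abc$.
Map $a,b,c$ to the three involutions of $C_2\times C_2$, and let $N$ be the kernel.
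The corresponding cover is an orientable surface with Euler characteristic $-2$ and four boundary components, so it is a four-holed sphere.
Thus $N=\langle d_1,d_2,d_3,d_4~|~d_1d_2d_3d_4\rangle$, and the $U$-conjugates of $(abc)^{\pm1}$ are exactly the $N$-conjugates of the elements $d_i^{\pm1}$.

Hence a finite index subgroup $\cA\leqslant\Aut(U)$, containing the conjugations by $N$, preserves $N$ and the $N$-conjugacy class of each $d_i$.
It acts on $N/\langle\!\langle d_4\rangle\!\rangle\cong F_2$, and the action on the abelianisation of this quotient is trivial.
By Nielsen's theorem such automorphisms of $F_2$ are inner.
We get a homomorphism $\cA\to\Inn(F_2)\cong F_2$ which is onto on the conjugations by $N$. So $U$ is Aut-large.

The elements $x=ab$ and $y=bc$ freely generate a characteristic subgroup of index two in $U$.
The maps $(a,b,c)\mapsto(c,b,a)$, $(bab,b,c)$, $(b,a,c)$ send $(x,y)$ to $(y^{-1},x^{-1})$, $(x^{-1},y)$, $(x^{-1},xy)$,
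and these generate $\Aut(F_2)$.
The centraliser of $\langle x,y\rangle$ in $U$ is trivial, so the restriction $\Aut(U)\to\Aut(F_2)$ is an isomorphism.
It identifies $\Inn(F_2)$ with a subgroup of index two in $\Inn(U)$. Thus $F_2$ is Aut-large too.
\end{proof}

\begin{lemma}\label{l:free}
Let $G$ be a finitely generated residually finite group which is a non-trivial free product.
If $G\not\cong C_2\ast C_2$ and $F_3$ is not a free factor of $G$, then $G$ is Aut-large.
\end{lemma}

\begin{proof}
Let $G=G_1\ast\dots\ast G_k\ast F_l$ be the Grushko decomposition, so that $l\leqslant2$ and $k+l\geqslant 2$.
Automorphisms permute the conjugacy classes of the groups $G_i$.
Hence, if $N_i$ is characteristic in $G_i$ for each $i$, the normal closure of $N_1\cup\dots\cup N_k$ is almost characteristic.
We may take $N_i=G_i$. By residual finiteness we may also take $N_i$ of finite index greater than $1$, and greater than $2$ if $G_i\not\cong C_2$.
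In this way we obtain one of the following quotients, where $B$ and $B'$ are non-trivial finite groups:
\begin{enumerate}
\item $F_2$, if $l=2$;
\item $B\ast\Z$, if $l=1$;
\item $B\ast B'$ with $\#B>2$, if $l=0$ and some $G_i\not\cong C_2$;
\item $C_2\ast C_2\ast C_2$, if $l=0$ and all $G_i\cong C_2$.
\end{enumerate}
The groups (1) and (4) are Aut-large by Lemma \ref{l:small}.
The groups (2) and (3) are large and have trivial centre.
Up to conjugation, an automorphism of $B\ast\langle t\rangle$ preserves $B$ and sends $t$ into $Bt^{\pm1}B$,
and an automorphism of $B\ast B'$ preserves $B\cup B'$.
So their outer automorphism groups are finite, and Example \ref{e:finite.out} applies.
We conclude by Lemma \ref{l:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
(1) Assume that $G$ is not virtually a closed surface group and that $F_3$ is not a free factor of $G$.
Note that $G$ is residually finite and is not virtually cyclic.

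Suppose first that $G$ is one-ended. Let $N$ be a finite index subgroup which embeds in a right angled Artin group.
It is one-ended and acylindrically hyperbolic, and it is not a closed surface group.
By Lemma \ref{l:factors} we may regard $N$ as an ample subgroup.
It is Aut-large by Proposition \ref{p:bounded} or by Lemma \ref{l:unbounded}, and so is $G$ by Lemma \ref{l:transfer}.

Otherwise $G$ splits over a finite group, by Stallings' theorem. Let $n$ be the least order of such a group.
If $n=1$, then $G$ is a non-trivial free product and we use Lemma \ref{l:free}.
Let $n>1$. By Linnell's accessibility theorem \cite{lin} there is a $G$-tree $T$ whose edge stabilisers have order at most $n$
and whose vertex stabilisers do not split over groups of order at most $n$.
By the choice of $n$, all edge stabilisers have order exactly $n$.
The vertex stabilisers of one such tree are elliptic in any other, so $\Aut(G)$ preserves the family of elliptic subgroups of $T$.
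Thus $G$ is Aut-large by Lemma \ref{l:cylinders}.

(2) We may assume that $G$ is infinite.
Let $N$ be a finite index subgroup which embeds in a right angled Artin group, and take $K_1,\ldots,K_m\leqslant N$ from Lemma \ref{l:factors}.
Then $N$ is a subdirect product of the groups $N/K_i$.
If some non-cyclic $N/K_i$ is Aut-large, then so is $G$, by Lemma \ref{l:transfer}.
If not, then by (1) each non-cyclic $N/K_i$ has $F_3$ as a free factor or is virtually a closed surface group.
In the latter case it is a closed surface group, being torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cox}]
Write $W=W_1\times\dots\times W_m$ with each $W_i$ irreducible.
The group $W$ has finitely many conjugacy classes of involutions, so a finite index subgroup of $\Aut(W)$ preserves each of them.
This subgroup preserves every $W_i$, since $W_i$ is the normal closure of its Coxeter generators.
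In particular, the kernels of the retractions $W\to W_i$ are almost characteristic.

We use a theorem of Charney and Davis \cite{cd}: if a Coxeter group acts effectively, properly and cocompactly on a contractible manifold,
then all its Coxeter generating sets are conjugate. Its outer automorphism group is then finite.

Suppose that $W$ is not virtually abelian. Then some factor, say $W_1$, is infinite and not affine.
By Lemmas \ref{l:normal} and \ref{l:transfer} it suffices to show that $W_1$ is Aut-large.
The group $W_1$ is virtually special \cite{hw2}.
It is acylindrically hyperbolic and has no non-trivial finite normal subgroup \cite[Lemma 7.8]{ams}.
Its abelianisation is finite, so $F_3$ is not a free factor.
By Theorem \ref{t:main2}(1) we are left with the case in which $W_1$ is virtually a closed surface group, necessarily hyperbolic.
Having no non-trivial finite normal subgroup, $W_1$ then acts effectively, properly and cocompactly on the hyperbolic plane \cite{ker}.
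So $\Out(W_1)$ is finite and Example \ref{e:finite.out} applies.
Thus $\Aut(W)$ is large, and in particular it virtually maps onto the infinite dihedral group.

Suppose now that $W$ is virtually abelian. Then every $W_i$ is finite or affine, so every $\Out(W_i)$ is finite.
By the first paragraph $\Inn(W)$ has finite index in $\Aut(W)$. Hence $\Aut(W)$ is virtually abelian and is not large.
If $W$ is infinite, then some $W_i$ is affine. It has trivial centre, so it is a quotient of $\Inn(W)$.
\end{proof}

\section{Problems}

\begin{problem}
Is there a finitely generated group $B$ such that $B\ast F_3$ is Aut-large?
\end{problem}

Some bound on the rank of a free factor is needed in Theorem \ref{t:main2}, since $\Aut(F_5)$ has property (T).
We do not know whether ours is optimal.
The group $\Aut(F_3)$ is large \cite{grl}, but this alone does not make $F_3$ Aut-large.

\begin{problem}
Does Theorem \ref{t:main} hold for residually finite groups acting properly and cocompactly on CAT(0) cube complexes, in place of virtually special groups?
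\end{problem}

\begin{problem}
Let $G$ be virtually special and acylindrically hyperbolic. Is $\Aut(G)$ acylindrically hyperbolic?
\end{problem}

The last problem is a case of a question of Genevois.
The answer is positive for one-ended hyperbolic groups \cite{gen} and for groups with infinitely many ends \cite{geh}.

\end{document}
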